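\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Free actions of finite groups on minimal nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

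\begin{abstract}
We determine, up to conjugacy, the finite groups of automorphisms of a simple Lie algebra that act freely on its minimal nilpotent orbit. In type C this is a case of the spherical space form problem. We show that in all other types the groups are metacyclic and form eight explicit families. This classifies the isolated symplectic singularities whose universal cover is a minimal orbit closure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The local fundamental group of an isolated symplectic singularity is finite \cite{Braun,NamikawaPi}. Each such singularity is therefore the quotient of a locally simply connected one, its \emph{universal cover}, by a finite group acting freely away from the singular point. As Beauville pointed out \cite[\S 4]{Beauville}, this divides the classification problem in two: one has to find the universal covers, and then the free actions on each of them. The classical universal covers are the vector spaces and the closures of the minimal nilpotent orbits outside type $\mathsf{C}$; further ones were found in \cite{BBFJLS,NamikawaIso}. For vector spaces the second step is contained in the solution of the spherical space form problem \cite{Wolf}. For minimal orbits, individual free actions have appeared in Riemannian geometry \cite{Bazaikin,GroveShankar}, but to our knowledge no classification was known. In this paper we give one, for every simple Lie algebra.

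\subsection*{Main result}

Let $\g$ be a complex simple Lie algebra and $\Om \subset \g$ its minimal nilpotent orbit. If $\g = \mf{sp}_{2n}$ then $\Om = (\C^{2n} \setminus \{0\})/\pm 1$. A subgroup of $\Aut(\g)$ then acts freely on $\Om$ exactly when its preimage in $Sp(2n)$ acts freely on $\C^{2n} \setminus \{0\}$, and we are in the setting of \cite{Wolf}. \emph{We assume from now on that $\g$ is not of type $\mathsf{C}$.} Thus $\g$ is $\mf{sl}_n$ with $n \ge 3$, or $\mf{so}_n$ with $n \ge 7$, or exceptional.

Let $T$ be a maximal torus of the adjoint group and $\Phi$ the root system. Call a finite subgroup $C \subset T$ \emph{admissible} if every long root is injective on $C$. Such a group is cyclic. The following table lists some automorphisms $\gamma$ normalizing $T$. In it, $p$ is an odd prime.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c}
row & $\g$ & $\gamma$ & order \\ \hline
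1 & any & the identity & $1$ \\
2 & $\mf{sl}_n$ & $\sigma'$: minus the transpose in the antidiagonal & $2$ \\
3 & $\mf{so}_8$ & $\tau$: a triality preserving a Borel subgroup containing $T$ & $3$ \\ \hline
4 & $\mf{sl}_n$ & $\sigma$: minus the transpose & $2$ \\
5 & $\mf{sl}_p$ & $w$: the cyclic permutation matrix & $p$ \\
6 & $\mf{sl}_p$ & $\sigma w$ & $2p$ \\
7 & $\mathsf{G}_2$ & $w$: the cyclic permutation matrix in $SL(3) \subset G_2$ & $3$ \\
8 & $\mf{so}_8$ & $\eta$: a triality with finitely many fixed points on $T$ & $3$
\end{tabular}
\end{center}

The elements $\tau$ and $\eta$ are specified in Section~\ref{sec:triality}. We write $\bar\gamma$ for the image of $\gamma$ in $\Aut(\Phi)$.

\begin{theorem}\label{thm:mainintro}
Let $\g$ be a simple Lie algebra not of type $\mathsf{C}$.
\begin{enumerate}
\item[(i)] A finite subgroup of $\Aut(\g)$ acts freely on $\Om$ if and only if it is conjugate to $C \rtimes \langle \gamma \rangle$, where $\gamma$ is taken from the table and $C \subset T$ is a $\gamma$-stable admissible subgroup, with $C \neq 1$ in rows 4--8.
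\item[(ii)] Groups from different rows are not conjugate. Two groups $C \rtimes \langle \gamma \rangle$ and $C' \rtimes \langle \gamma \rangle$ from one row are conjugate if and only if $C' = u(C)$ for some $u \in \Aut(\Phi)$ normalizing $\langle \bar\gamma \rangle$.
\item[(iii)] The map $\Gamma \mapsto \Ob/\Gamma$ is a bijection from these conjugacy classes to the analytic isomorphism classes of isolated symplectic singularities with universal cover $\Ob$.
\end{enumerate}
\end{theorem}

Rows 1--3 give the cyclic groups and rows 4--8 the non-cyclic ones. In particular, only cyclic groups of inner automorphisms occur unless $\g$ is $\mf{sl}_n$, $\mf{so}_8$ or $\mathsf{G}_2$. Corollary~\ref{cor:abstract} lists the abstract groups that arise for each $\g$.

The answer is quite different from the one for vector spaces. Every group is metacyclic, and none has order divisible by four. On the other hand, a group acting freely on a punctured vector space has no non-cyclic subgroup whose order is a product of two primes \cite{Wolf}, whereas here $(\Z/p)^2$, dihedral groups and Frobenius groups of odd order all occur. For $\mf{sl}_3$ the link of $\Ob$ is an Aloff--Wallach space, and the free action of $(\Z/3)^2$ on it is due to Bazaikin \cite{Bazaikin} and Grove--Shankar \cite{GroveShankar}. In general, the links of the cones $\Ob$ are the simply connected homogeneous $3$-Sasakian manifolds other than spheres \cite{BGM}. So Theorem~\ref{thm:mainintro} can also be read as the solution of the space form problem for these manifolds.

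We do not determine which finite groups are local fundamental groups of arbitrary isolated symplectic singularities. Our proof uses the homogeneity of $\Om$, through a criterion that detects fixed points on the long root spaces.

\section{Preliminaries}

All varieties and groups are over $\C$. We write $\omega$ for a primitive cube root of unity.

\subsection{Lie theory definitions}

Let $A = \Aut(\g)$, with identity component $G$. Fix a Borel subgroup $B \supset T$ and simple root vectors $e_i$. Let $\Theta \subset A$ be the group of diagram automorphisms, which permutes the $e_i$. Then $A = G \rtimes \Theta$. The normalizer $N = N_A(T)$ satisfies $N/T = \Aut(\Phi) = W \rtimes \Theta$, where $W$ is the Weyl group. The character lattice of $T$ is $X = \Z\Phi$, and its Lie algebra is $\mf{t}$.

An automorphism of finite order preserves a Borel subgroup and a maximal torus in it \cite[Theorem~7.5]{Steinberg}. Hence it is $G$-conjugate to some $t\theta$ with $t \in T$ and $\theta \in \Theta$.

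In the simply laced case all roots count as long. The long roots form an irreducible root system $\Phi_\ell$ of full rank, and we denote \emph{its} Coxeter number by $h$. The last line below bounds the prime divisors of $|W|$.
\begin{equation}\label{eq:h}
\begin{array}{c|cccccccc}
\g & \mf{sl}_n & \mf{so}_{2n+1} & \mf{so}_{2n} & \mathsf{E}_6 & \mathsf{E}_7 & \mathsf{E}_8 & \mathsf{F}_4 & \mathsf{G}_2 \\ \hline
\Phi_\ell & \mathsf{A}_{n-1} & \mathsf{D}_n & \mathsf{D}_n & \mathsf{E}_6 & \mathsf{E}_7 & \mathsf{E}_8 & \mathsf{D}_4 & \mathsf{A}_2 \\
h & n & 2n-2 & 2n-2 & 12 & 18 & 30 & 6 & 3 \\
\text{bound} & n & n & n & 5 & 7 & 7 & 3 & 3
\end{array}
\end{equation}
Here $n \ge 3$, so $h \ge 3$ in every case.

\begin{lemma}\label{lem:lifts}
Let $\gamma \in N$ fix no non-zero vector of $\mf{t}$. Then every element of $T\gamma$ is $T$-conjugate to $\gamma$.
\end{lemma}

\begin{proof}
The endomorphism $t \mapsto t\gamma t^{-1}\gamma^{-1}$ of $T$ has invertible differential, so it is surjective.
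\end{proof}

\subsection{Finite groups}

A finite group is \emph{supersolvable} if it has a chain of normal subgroups with cyclic quotients. Any extension of a $p$-group or of a cyclic group by a cyclic normal subgroup is supersolvable. We need the following theorem of Borel--Serre \cite{BorelSerre}; see also \cite[II.5.16]{SpringerSteinberg}.

\begin{theorem}\label{thm:BS}
A finite supersolvable subgroup of $G$ is conjugate to a subgroup of $N_G(T)$.
\end{theorem}

We also use three classical facts, all of which can be found in \cite[Chapters 5 and 7]{Gorenstein}.
\begin{enumerate}
\item[(F1)] A finite group whose Sylow subgroups are all cyclic has a cyclic normal subgroup with cyclic quotient.
\item[(F2)] A non-trivial automorphism of a $p$-group, of order prime to $p$, acts non-trivially on the Frattini quotient.
\item[(F3)] If $N_\Gamma(Q)/Z_\Gamma(Q)$ is a $p$-group for every $p$-subgroup $Q$ of a finite group $\Gamma$, then $\Gamma$ has a normal $p$-complement.
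\end{enumerate}

\section{Fixed points on the minimal orbit}

The orbit $\Om$ is the $G$-orbit of a long root vector. It is stable under $A$ and under scaling, $\Ob = \Om \cup \{0\}$, and $\PP(\Om)$ is the closed $G$-orbit in $\PP(\g)$.

\begin{defn}
A finite subgroup of $A$ is \emph{free} if it acts freely on $\Om$. An element of finite order is free if it generates a free subgroup.
\end{defn}

A group is free if and only if none of its elements of prime order has a fixed point in $\Om$. The following criterion tests this.

\begin{criterion}\label{crt}
Let $a = t\theta$ with $t \in T$ and $\theta \in \Theta$. Then $a$ has a fixed point in $\Om$ if and only if it acts as the identity on $\g_\alpha$ for some long root $\alpha$.
\end{criterion}

\begin{proof}
Long root vectors lie in $\Om$, which gives one implication. Conversely, suppose that $a$ fixes $x \in \Om$. Let $\lambda$ be the sum of the positive coroots. This cocharacter commutes with $a$, so it preserves the closed set $\PP(\Om) \cap \PP(\g^a)$. Hence $\lim_{z \to 0} \lambda(z)[x]$ is a $\lambda$-fixed point of that set. Each Bruhat cell of $\PP(\Om)$ is an affine space on which $\lambda$ acts linearly with positive weights. Therefore the $\lambda$-fixed points are the $W$-translates of the highest root line, that is, the long root lines.
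\end{proof}

\subsection{Subgroups of the torus}

The bound in the next lemma is a form of Kostant's bound on the order of a regular element \cite{Kostant}.

\begin{lemma}\label{lem:torus}
\leavevmode
\begin{enumerate}
\item[(i)] A finite subgroup of $T$ is free if and only if it is admissible.
\item[(ii)] Every prime dividing the order of a free subgroup of $G$ is at least $h$.
\item[(iii)] If every prime divisor of $m$ is at least $h$, then there is an admissible subgroup of order $m$ centralized by $\Theta$.
\item[(iv)] Let $C$ be admissible and let $\gamma \in N$ normalize $C$. If $\bar\gamma$ fixes a long root then $\gamma$ centralizes $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Criterion~\ref{crt} with $\theta = 1$.

Part (ii). A free element of $G$ of prime order $q$ is conjugate to some $\exp(2\pi i x) \in T$, and $\alpha(x) \in \frac1q\Z \setminus \Z$ for all $\alpha \in \Phi_\ell$. The affine Weyl group of $\Phi_\ell$ preserves this condition on $x$, so we may move $x$ into the fundamental alcove. Each simple root of $\Phi_\ell$ then takes a value at least $1/q$ on $x$, and the highest root takes a value at most $1 - 1/q$. The highest root has height $h-1$, so $q \ge h$.

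Part (iii). Let $\mu$ be the sum of the positive coroots of $\Phi_\ell$ and $\xi$ a primitive $m$th root of unity. A long root of height $j$ in $\Phi_\ell$ takes the value $\xi^{2j}$ on $\mu(\xi)$. Since $0 < |j| < h$ and $h \ge 3$, this value is again primitive. Thus $\langle \mu(\xi) \rangle$ has the required properties.

Part (iv). If $\alpha$ is the fixed root then $\alpha(\gamma c \gamma^{-1}) = \alpha(c)$ for $c \in C$, and $\alpha$ is injective on $C$.
\end{proof}

The element $w$ of row 5 has $p$ distinct eigenvalues, so it is free by (i). In $G_2$, the torus and the long root subgroups generate $SL(3)$. The element $w$ of row 7 is conjugate there to $\diag(1,\omega,\omega^2)$, so it is free too.

\subsection{Involutions}

For $\mf{sl}_n$ we take $T$ to be the diagonal torus, with roots $\epsilon_i - \epsilon_j$. The outer automorphisms are the maps
\[
\sigma_J(x) = -J x^t J^{-1}, \qquad J \in GL(n).
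\]
Conjugating $\sigma_J$ by $g \in GL(n)$ replaces $J$ by $gJg^t$. The map $\sigma_J$ is an involution if and only if $J^t = \pm J$, and it normalizes $T$ if and only if $J$ is monomial. The identity matrix gives $\sigma$, and the antidiagonal permutation matrix gives $\sigma'$. Note that $\bar\sigma = -1$ and that $\bar\sigma'$ is the diagram automorphism.

\begin{lemma}\label{lem:involution}
An involution in $A$ is free if and only if $\g = \mf{sl}_n$ and the involution is $\sigma_J$ with $J$ symmetric.
\end{lemma}

\begin{proof}
Inner involutions are excluded by Lemma~\ref{lem:torus}(ii). Suppose that $t\theta$ is an outer involution in type $\mathsf{D}_n$, $n \ge 4$, or in type $\mathsf{E}_6$. Then $\theta$ fixes two adjacent simple roots $\alpha$ and $\beta$. If $t\theta$ acts on $\g_\alpha$ and $\g_\beta$ by the signs $a$ and $b$, then it acts on $\g_{\alpha+\beta}$ by $ab$. One of these three signs is $+1$, so $t\theta$ is not free.

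For $\mf{sl}_n$, the orbit $\Om$ consists of the traceless matrices of rank one. If $J$ is symmetric and $\sigma_J(x) = x$, then $xJ$ is skew-symmetric, so $x$ has even rank. If $J$ is skew-symmetric then $vv^tJ^{-1}$ is a fixed point in $\Om$, for any non-zero column vector $v$.
\end{proof}

\subsection{Triality}\label{sec:triality}

Let $\g = \mf{so}_8$, with central simple root $\alpha_2$. Let $\theta \in \Theta$ have order three and let $\iota \in \Theta$ have order two. We denote the fundamental coweights by $\varpi_i \colon \C^\times \to T$, and set
\[
\tau = \varpi_2(\omega)\theta .
\]

\begin{lemma}\label{lem:tau}
Every element of order three in $T\theta$ is $T$-conjugate to one of $\theta$, $\tau$ and $\iota\tau^{-1}\iota$. The last two are free and $\theta$ is not.
\end{lemma}

\begin{proof}
Let $t = \prod_i \varpi_i(a_i)$. Then $(t\theta)^3 = 1$ if and only if $a_2^3 = 1$ and $a_1a_3a_4 = 1$. Conjugation by $T$ multiplies $(a_1,a_3,a_4)$ by an arbitrary triple with product one. So we reach $\varpi_2(\omega^j)\theta$ with $j = 0,1,2$, and these are the three listed elements.

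The roots fixed by $\theta$ are $\pm\alpha_2$, $\pm\beta$ and $\pm(\alpha_2+\beta)$, where $\beta = \alpha_1+\alpha_2+\alpha_3+\alpha_4$. Since $e_1,e_3,e_4$ commute, $\theta$ fixes the generator $[e_1,[e_3,[e_4,e_2]]]$ of $\g_\beta$. It follows that $\theta$ acts trivially on all six root spaces, and that $\varpi_2(\omega^j)\theta$ acts on them by $\omega^{\pm j}$ or $\omega^{\pm 2j}$. Now apply Criterion~\ref{crt}.
\end{proof}

To define $\eta$, we identify $X$ with the order of Hurwitz quaternions and $\Phi$ with its $24$ units. We regard $\omega$ as one of these units. The elements of $N$ that permute the root vectors of a Chevalley basis up to sign form an extension of $\Aut(\Phi)$ by a $2$-group. Hence there is an element $\eta \in N$ of order three such that pullback along conjugation by $\eta$ is the map $x \mapsto \omega x$ on $X$. By Lemma~\ref{lem:lifts}, it is unique up to $T$-conjugacy.

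\begin{lemma}\label{lem:eta}
\leavevmode
\begin{enumerate}
\item[(i)] An element of order three in $\Aut(\Phi) \setminus W$ that fixes no root is conjugate to $\bar\eta^{\pm1}$.
\item[(ii)] The automorphism $\eta$ is outer and free.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i). We have $|\Aut(\Phi)| = 2^7 \cdot 9$, so the maps $x \mapsto \omega^i x \omega^j$ form a Sylow $3$-subgroup. Those with $j = -i$ fix the root $1$. The reflection in a root $u$ is $x \mapsto -u\bar{x}u$, so those with $j = i$ are products of two reflections and lie in $W$. What remains are left and right multiplications, which are exchanged by quaternionic conjugation.

Part (ii). Since $|W| = 2^6 \cdot 3$, every element of order three in $W$ is conjugate to one of the products of two reflections just found. It therefore fixes a non-zero vector. Hence $\bar\eta \notin W$, and one of $\eta^{\pm 1}$ is conjugate to an element listed in Lemma~\ref{lem:tau}. Now $\eta$ fixes nothing in $\mf{t}$ and permutes the root spaces in eight orbits of length three, so $\dim \g^\eta = 8$. On the other hand, $\g^\theta$ is of type $\mathsf{G}_2$ and has dimension $14$. Thus $\eta$ is free.
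\end{proof}

\section{Quotients of the minimal orbit closure}

In this section we relate free subgroups to isolated singularities. The cone $\Ob$ is normal and has symplectic singularities, with an isolated singular point at the origin. Since $\g$ is not of type $\mathsf{C}$, the orbit $\Om$ is simply connected \cite[Proposition~4.2]{Beauville}.

\begin{lemma}\label{lem:isolated}
Let $\Gamma \subset A$ be finite. The symplectic singularity $\Ob/\Gamma$ is isolated if and only if $\Gamma$ is free. In that case its universal cover is $\Ob$ and its local fundamental group is $\Gamma$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts faithfully on $\Om$ and preserves the Kirillov--Kostant form, so the quotient is symplectic \cite[\S 2]{Beauville}. A symplectic linear map is never a pseudo-reflection. By the Chevalley--Shephard--Todd theorem, a point of $\Om$ therefore has smooth image if and only if its stabilizer is trivial. The points with non-trivial stabilizer form a cone, which gives the first claim. The second holds because $\Om$ is simply connected.
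\end{proof}

\begin{lemma}\label{lem:linear}
The stabilizer of $\Om$ in $GL(\g)$ is $\C^\times \times A$.
\end{lemma}

\begin{proof}
Outside type $\mathsf{C}$, the identity component of $\Aut(\PP(\Om))$ is $G$ \cite{Demazure}. An element $L$ of the stabilizer normalizes it, and so induces an automorphism $a \in A$ of $G$. Then $La^{-1}$ commutes with $G$ up to scalars. These scalars define a character of $G$, so they are trivial. By Schur's lemma, $La^{-1}$ is a scalar.
\end{proof}

\begin{proposition}\label{prop:germs}
The map $\Gamma \mapsto \Ob/\Gamma$ is a bijection from the conjugacy classes of free subgroups of $A$ to the analytic isomorphism classes of isolated symplectic singularities with universal cover $\Ob$.
\end{proposition}

\begin{proof}
An isomorphism of germs $\Ob/\Gamma \cong \Ob/\Gamma'$ lifts to an automorphism of the germ $(\Ob,0)$ conjugating $\Gamma$ to $\Gamma'$. Its derivative at $0$ preserves the tangent cone $\Ob$ and also conjugates $\Gamma$ to $\Gamma'$. By Lemma~\ref{lem:linear}, the two groups are conjugate in $A$. Thus the map is injective.

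For surjectivity, let a finite group $\Gamma$ act on the germ $(\Ob,0)$, freely away from $0$ and preserving some symplectic form. Let $\pi'$ be the corresponding Poisson bivector. Let $\pi$ be the Kirillov--Kostant bivector, which has weight $-1$ for the grading of $R = \C[\Ob]$. We first show that the linear parts of the elements of $\Gamma$ lie in $A$.

Every derivation preserves the ideal of the singular point. Hence $\pi' = \pi_0 + (\text{terms of higher weight})$, where $\pi_0$ is a Poisson bivector of weight $-1$. The linear parts of the elements of $\Gamma$ preserve $\pi_0$. If $\dim \Om = 2r$ then $(\pi')^r = f\pi^r$, where $f$ is a unit by normality. Therefore $\pi_0^r = f(0)\pi^r$, and $\pi_0$ is non-degenerate.

Taking Hamiltonian vector fields for $\pi_0$ thus embeds $R_1 = \g^*$ in the space of linear vector fields tangent to $\Om$. By Lemma~\ref{lem:linear}, this space is $\C \oplus \g$. The Hamiltonian fields preserve $\pi^r$, as does $\g$, while the Euler field does not. So the image lies in $\g$, and it equals $\g$ by dimension. It follows that $\pi_0$ is $\g$-invariant and that the map $\g^* \to \g$ is equivariant. By Schur's lemma, $\pi_0$ is a non-zero multiple of $\pi$. Hence the linear parts preserve the Lie bracket.

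Next we linearize the action. Let $U_i$ be the group of automorphisms of the completion $\widehat{R}$ that are trivial modulo the $(i+1)$st power of the maximal ideal. The given action and its linear part are two homomorphisms $\Gamma \to \Aut(\widehat R)$ that agree modulo $U_1$. For $i \ge 1$, the quotient $U_i/U_{i+1}$ is the vector space of derivations of $R$ of degree $i$, so $H^1(\Gamma, U_i/U_{i+1}) = 0$. If the two homomorphisms agree modulo $U_i$, they therefore agree modulo $U_{i+1}$ after conjugation by an element of $U_i$. In the limit they are conjugate.

Thus the quotient germ is formally isomorphic to $\Ob/\Gamma$ for an embedding $\Gamma \subset A$. It is then analytically isomorphic to it \cite{Artin}, and the subgroup $\Gamma$ is free by Lemma~\ref{lem:isolated}.
\end{proof}

\section{Groups of inner automorphisms}

\begin{proposition}\label{prop:inner}
A free subgroup $\Gamma \subset G$ is conjugate either to an admissible subgroup of $T$, or to $C \rtimes \langle w \rangle$ with $w$ as in row 5 or row 7 and $C \neq 1$ admissible and $w$-stable.
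\end{proposition}

\begin{proof}
Suppose first that $|\Gamma|$ is prime to $|W|$. By Theorem~\ref{thm:BS}, each supersolvable subgroup of $\Gamma$ is conjugate into $N_G(T)$, and hence into $T$. It is then cyclic by Lemma~\ref{lem:torus}(i). This applies to the Sylow subgroups. By (F1), the group $\Gamma$ is itself supersolvable, so it is conjugate to an admissible subgroup of $T$.

Now suppose that a prime $p$ divides both $|\Gamma|$ and $|W|$. By Lemma~\ref{lem:torus}(ii) and \eqref{eq:h}, either $\g = \mf{sl}_p$, or $\g = \mathsf{G}_2$ and $p = 3$. In both cases $p = h$ is odd, it is the smallest prime divisor of $|\Gamma|$, and $\gcd(|\Gamma|,|W|) = p$.

Let $Q \subset \Gamma$ be a $p$-subgroup. It is conjugate into $N_G(T)$, so it has a cyclic normal subgroup of index at most $p$. Its Frattini quotient therefore has order at most $p^2$. By (F2), a prime $q \neq p$ dividing $|\Aut(Q)|$ divides $(p-1)(p+1)$. As $p$ is odd this forces $q < p$, so $q$ does not divide $|\Gamma|$. By (F3), the group $\Gamma$ has a normal $p$-complement, which is cyclic by the first paragraph.

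Hence $\Gamma$ is supersolvable, and we may assume that $\Gamma \subset N_G(T)$. The group $C = \Gamma \cap T$ is admissible and has index $1$ or $p$. If the index is $p$, the image of $\Gamma$ is a Sylow subgroup of $W$, so we may assume that it is $\langle \bar w \rangle$. By Lemma~\ref{lem:lifts}, a further conjugation by $T$ arranges that $w \in \Gamma$. Then $\Gamma = C \rtimes \langle w \rangle$. Finally, if $C = 1$ then $\Gamma$ is cyclic and so is conjugate into $T$.
\end{proof}

\begin{remark}\label{rem:characteristic}
By Lemma~\ref{lem:lifts}, every element of $C \rtimes \langle w \rangle$ outside $C$ has order $p$. If $|C| \neq p$, it follows that $C$ is a characteristic subgroup. If $|C| = p$ then $C \rtimes \langle w \rangle \cong (\Z/p)^2$ and $C = T^w$, because $|T^w| = \det(1 - \bar w) = p$.
\end{remark}

\section{Classification of free actions}

We can now treat arbitrary automorphisms. Together with Proposition~\ref{prop:germs}, the following gives Theorem~\ref{thm:mainintro}.

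\begin{theorem}\label{thm:classification}
Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:mainintro} hold.
\end{theorem}

We record two consequences before giving the proof. For $k \in \Z/m$ with $k^d = 1$, let
\[
M(m,d,k) = \langle c,\gamma \mid c^m = \gamma^d = 1,\ \gamma c\gamma^{-1} = c^k \rangle .
\]

\begin{corollary}\label{cor:abstract}
The local fundamental groups of the isolated symplectic singularities with universal cover $\Ob$ are exactly the following.
\begin{enumerate}
\item[(a)] For every $\g$: the group $\Z/m$, where all prime divisors of $m$ are at least $h$.
\item[(b)] For $\mf{sl}_n$: the cyclic and dihedral groups of order $2m$, with $m$ as in \textup{(a)}.
\item[(c)] For $\mf{so}_8$: the cyclic group of order $3m$, with $m$ as in \textup{(a)}.
\item[(d)] For $\mf{sl}_p$: the groups $M(m,p,k)$ and $M(m,2p,-k)$, where $1 + k + \dots + k^{p-1} = 0$ in $\Z/m$.
\item[(e)] For $\mathsf{G}_2$ and $\mf{so}_8$: the group $M(m,3,k)$, where $3 \nmid m$ and $1 + k + k^2 = 0$ in $\Z/m$.
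\end{enumerate}
\end{corollary}

\begin{proof}
Rows 1--4 give (a)--(c), by Lemma~\ref{lem:torus}. For the other rows, fix a primitive $m$th root of unity $\xi$. Elements $c \in T$ of order $m$ correspond to surjections $\phi \colon X \to \Z/m$, by the rule $\chi(c) = \xi^{\phi(\chi)}$. The group $\langle c \rangle$ is admissible if and only if $\phi$ sends every long root to a unit. If $\gamma^*$ denotes pullback along conjugation by $\gamma$, then $\gamma c \gamma^{-1} = c^k$ if and only if $\phi \circ \gamma^* = k\phi$.

In rows 5, 7 and 8, the operator $\gamma^*$ makes $X$ a module over $\Z[\zeta]$, where $\zeta$ is a primitive root of unity of order $p$, $3$ and $3$ respectively. This forces the stated equations for $k$. It remains to see which of their solutions occur.

In row 5 we have $X \cong \Z[\zeta]$, generated by a simple root. The roots are the elements $\zeta^i(1 + \zeta + \dots + \zeta^{j-1})$ with $0 < j < p$, and these are units. So the ring homomorphism $\zeta \mapsto k$ always gives an admissible subgroup. Row 6 follows, since $\sigma$ inverts $T$ and commutes with $w$.

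In row 7 we have $X \cong \Z[\omega]$. The short roots are the units and the long roots are the unit multiples of $1 - \omega$. Admissibility therefore means that $1-k$ is invertible. As $(1-k)(2+k) = 3$, this holds if $3 \nmid m$. It fails if $3 \mid m$, because then $k \equiv 1 \bmod 3$.

In row 8, the condition $3 \nmid m$ is necessary by Lemma~\ref{lem:torus}(ii). Assume that it holds, so that every prime $q \mid m$ is congruent to $1$ modulo $3$. The module $X$ is free of rank two over $\Z[\omega]$, so the maps with $\phi \circ \gamma^* = k\phi$ are parametrized by $(\Z/m)^2$. The roots are the unit multiples of four primitive vectors. Modulo $q$, we thus need to avoid four lines in $\mathbb{F}_q^2$. This is possible because $q \ge 7$, and the Chinese remainder theorem then provides $\phi$.
\end{proof}

\begin{example}
Let $\xi$ be a primitive seventh root of unity. The matrices $\diag(\xi,\xi^2,\xi^4)$ and $w$ generate the Frobenius group of order $21$ in $SL(3)$. It acts freely on the minimal orbits of both $\mf{sl}_3$ and $\mathsf{G}_2$. Taking $m = p$ and $k = 1$ in (d) gives a free action of $(\Z/p)^2$ on the minimal orbit of $\mf{sl}_p$.
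\end{example}

\begin{corollary}
Let $\Gamma$ be free. If $\g = \mf{sl}_n$ and $\Gamma$ belongs to row 1 or row 5, then $\Ob/\Gamma$ has exactly two $\Q$-factorial terminalizations, both of the form $(T^*\PP^{n-1})/\Gamma$. In all other cases $\Ob/\Gamma$ is $\Q$-factorial and terminal.
\end{corollary}

\begin{proof}
An isolated symplectic singularity of dimension at least four is terminal \cite{NamikawaNote}. The rational class group of $\Ob/\Gamma$ is the $\Gamma$-invariant part of $\mathrm{Pic}(\PP(\Om))_\Q$ modulo the hyperplane class. Outside type $\mathsf{A}$ this space is zero. For $\mf{sl}_n$ it is the invariant part of a line on which outer automorphisms act by $-1$. This proves the last claim.

For the first, we use a result of Bellamy--Feigin--Shlykov \cite[\S 5]{BFS}. Suppose that a finite subgroup $\Gamma$ of a connected group acts symplectically on a conic symplectic singularity $Y$, and freely outside codimension four on a $\Q$-factorial terminalization. Then the quotients by $\Gamma$ of the $\Q$-factorial terminalizations of $Y$ are, without repetition, those of $Y/\Gamma$. In our case $\Ob$ has two, the cotangent bundles of $\PP^{n-1}$ and of its dual. A non-trivial element of $\Gamma$ has distinct eigenvalues and no fixed point in $\Om$. It therefore has only $n$ fixed points on $T^*\PP^{n-1}$, and the result applies.
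\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
\emph{The listed groups are free.} In every row, $C$ is free by Lemma~\ref{lem:torus}(i). The group $\langle \gamma \rangle$ is free too, since we showed in Section~3 that $\sigma$, $\sigma'$, $w$, $\tau$ and $\eta$ are.

In rows 2 and 3, $\bar\gamma$ fixes the highest root. By Lemma~\ref{lem:torus}(ii) and (iv), the group is the direct product of $C$ and $\langle \gamma \rangle$, and their orders are coprime. So each element of prime order lies in one of the factors.

In rows 4--8, no non-trivial power of $\gamma$ fixes a non-zero vector of $\mf{t}$. By Lemma~\ref{lem:lifts}, each element outside $C$ is conjugate to a non-trivial power of $\gamma$, and so has no fixed point in $\Om$. The same observation shows that these groups are not cyclic.

\medskip
\emph{Every free group is listed.} Let $\Gamma$ be free and set $\Gamma_0 = \Gamma \cap G$. By Proposition~\ref{prop:inner}, we may assume that $\Gamma \neq \Gamma_0$. By Lemma~\ref{lem:involution}, $|\Gamma|$ is odd unless $\g = \mf{sl}_n$. Hence either $\g = \mf{so}_8$ and $\Gamma_0$ has index three, or $\g = \mf{sl}_n$ and $\Gamma_0$ has index two. In both cases $\g$ is simply laced, so a non-trivial admissible subgroup $C$ satisfies $Z_G(C)^\circ = T$. Its normalizer is therefore contained in $N$.

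Let $\g = \mf{so}_8$. We may assume that $\Gamma_0 = C$ is admissible. Its order is prime to $3$, so $\Gamma = C \rtimes \langle s \rangle$ with $s$ of order three.

If $s$ centralizes $C$ then $\Gamma$ is cyclic, and we can conjugate a generator into $T\theta$. Now $\Gamma$ is generated by $\Gamma \cap T$ and an element of order three in $T\theta$. By Lemma~\ref{lem:tau}, it is conjugate to a group in row 3.

If $s$ does not centralize $C$ then $C \ne 1$ and $s \in N$. By Lemma~\ref{lem:torus}(iv), $\bar s$ fixes no root. Lemmas~\ref{lem:eta}(i) and~\ref{lem:lifts} then put $\Gamma$ in row 8.

Let $\g = \mf{sl}_n$. The order of $\Gamma_0$ is odd, so $\Gamma = \Gamma_0 \rtimes \langle s \rangle$, where $s = \sigma_J$ with $J$ symmetric. All such involutions are conjugate, so if $\Gamma_0 = 1$ we are in row 2. Otherwise we choose a non-trivial cyclic subgroup $C \subset \Gamma_0$, normal in $\Gamma$, as follows.
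\begin{itemize}
\item If $\Gamma_0$ is cyclic, take $C = \Gamma_0$.
\item If $n = p$ and $\Gamma_0 \cong (\Z/p)^2$, take an eigenline of $s$, with eigenvalue $-1$ if there is one.
\item In the remaining case, take the characteristic subgroup of Remark~\ref{rem:characteristic}.
\end{itemize}
After conjugation, $C = \Gamma \cap T$ and $\Gamma \subset N$. The image of $\Gamma_0$ in $W = S_n$ is trivial, or $n = p$ and it is generated by a $p$-cycle. Write $\bar s = -v$, where $v \in S_n$ and $v^2 = 1$.

Suppose that $v = 1$. Up to conjugation by $W$, the image of $\Gamma$ in $\Aut(\Phi)$ is then generated by $\bar\sigma$ or by $\bar\sigma\bar w$. Lemma~\ref{lem:lifts} puts $\Gamma$ in row 4 or row 6.

Suppose that $v$ exchanges two indices $i \ne j$. Then $\bar s$ fixes $\epsilon_i - \epsilon_j$, so $s$ centralizes $C$. If $v$ fixed two indices $k \neq l$, then $\bar s$ would negate $\epsilon_k - \epsilon_l$. That root would take only the values $\pm1$ on $C$, which is impossible as $|C|$ is odd and greater than one. So $v$ has at most one fixed point. After conjugating by a monomial matrix, we have $s = \sigma'$. If $\Gamma_0 = C$ then we are in row 2.

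We claim that $\Gamma_0 \neq C$ cannot occur here. In that case $v$ normalizes the group generated by a $p$-cycle. This group is its own centralizer in $S_p$, so $v$ inverts it, and $\Gamma/C$ is dihedral of order $2p$. Since $\Aut(C)$ is abelian, $\Gamma_0$ centralizes $C$. A $p$-cycle has only $p$ fixed points on $T$, so $\Gamma_0 \cong (\Z/p)^2$. Now $s$ acts by $-1$ on $\Gamma_0/C$ and by $+1$ on $C$. This contradicts the choice of $C$, and proves part (i).

\medskip
\emph{Conjugacy.} For a fixed $\g$, the rows are distinguished by three invariants: the image of $\Gamma$ in $\Theta$, whether $\Gamma$ is cyclic, and whether $\Gamma \cap G$ is cyclic. So it is enough to compare $\Gamma = C \rtimes \langle \gamma \rangle$ and $\Gamma' = C' \rtimes \langle \gamma \rangle$ from the same row.

Suppose that $a \in A$ conjugates $\Gamma$ to $\Gamma'$. Then $|C| = |C'|$. If $C = 1$, or if we are in rows 5--7 and $|C|$ is the order of $w$, then $C = C'$ and we can take $u = 1$. Otherwise $C$ is characteristic in $\Gamma \cap G$, and the descriptions $C = \Gamma \cap G$ or Remark~\ref{rem:characteristic} show that $aCa^{-1} = C'$. Thus $T$ and $aTa^{-1}$ are maximal tori of $Z_G(C')^\circ$.

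In row 1, we may multiply $a$ by an element of this centralizer so that $a \in N$. In the other rows no root is trivial on $C'$, so $Z_G(C')^\circ = T$ and $a \in N$ automatically. For the short roots in row 7, this uses that $C'$ is $w$-stable and that the $w$-orbit of a short root generates $X$. In all cases $u = \bar a$ is as required.

Conversely, suppose that $C' = u(C)$ with $u$ normalizing $\langle \bar\gamma \rangle$. A lift of $u$ to $N$ conjugates $\Gamma$ to $C' \rtimes \langle \gamma' \rangle$, where $\gamma' \in T\gamma$ is free and has the same order as $\gamma$. We need to conjugate $\langle \gamma' \rangle$ to $\langle \gamma \rangle$ while preserving $C'$.
\begin{itemize}
\item In row 1 there is nothing to do, and in rows 4--8 we apply Lemma~\ref{lem:lifts}.
\item In row 2 we have $\gamma' = \sigma_J$ with $J$ symmetric and antidiagonal, which is $T$-conjugate to $\sigma'$.
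\item In row 3 we apply Lemma~\ref{lem:tau}, noting that $\iota$ acts trivially on $T^\theta \supset C'$.
\end{itemize}
This proves part (ii).
\end{proof}

\end{document}
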